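\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\Cl{\mathbf C}
\newcommand\Rl{\mathbf R}
\newcommand\Zl{\mathbf Z}
\newcommand\DL{\mathcal D}
\newcommand\FL{\mathcal F}
\newcommand\KL{\mathcal K}
\newcommand\LL{\mathcal L}
\newcommand\ML{\mathcal M}
\newcommand\db{\overline\partial}
\newcommand\re{\operatorname{Re}}

\begin{document}
\setcounter{section}{-1}

\title[Localization of Hilbert Modules]{Localization and the Corona Theorem for Hilbert Modules on Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_\nu$, $\nu\ge d/r$, be the analytically continued Bergman modules over an irreducible bounded symmetric domain of dimension $d$, rank $r\ge2$ and genus $p$. We show that uniform exactness of the localizations implies exactness, for all complexes over $H_\nu$, if and only if $\nu\ge p-1$. The endpoint is the Hardy space of the topological boundary. For complexes of finite rank the implication persists below this threshold. In rank two we obtain the Hilbert space corona theorem for every $\nu>d/r$.
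\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Hilbert module of holomorphic functions on a bounded domain $D$, and let $\ML_\zeta$ be the maximal ideal at $\zeta$. The localizations $H/\overline{\ML_\zeta H}$ make up the ``eigenbundle'' of $H$, and the Cowen--Douglas program aims at reading off the properties of $H$ from this bundle. On bounded symmetric domains, Upmeier \cite{U} computed the localizations of the ideals attached to partitions. In this paper we go in the opposite direction, from the localizations back to the module:
\begin{quote}
Is a complex of Hilbert modules exact as soon as its localizations are uniformly exact?
\end{quote}
For the Koszul complex of bounded holomorphic functions $f_1,\ldots,f_m$ this is the {\bf Hilbert space corona problem}. It asks whether $\sum|f_i|^2\ge\varepsilon$ forces the tuple $M_f$ to be Taylor invertible, and in particular $\sum f_iH=H$; see \cite{Do}. The corona theorem for $H^\infty$ itself fails on the ball and the polydisc \cite{PWY}, so this is the form of the theorem that one can still hope for in several variables.

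On Bergman spaces the problem yields to H\"ormander's $L^2$-method \cite{H}. Beyond that range, the equation $\sum f_ig_i=h$ has been solved in the Hardy space of the ball \cite{A,AC} and of the polydisc (see \cite{TW}), and in the Besov--Sobolev spaces of the ball \cite{CSW}. For operator-valued data it fails already in the Hardy space of the disc \cite{T}. The problem on symmetric domains is discussed in \cite{Di}. We know of no earlier result outside the Bergman range, for arbitrary bounded data, on an irreducible domain of higher rank.

Let $D$ be irreducible, of dimension $d$, rank $r\ge2$, genus $p$ and characteristic multiplicity $a$. The module $H_\nu$ is a Bergman space for $\nu>p-1$. It is the Hardy space of the topological boundary for $\nu=p-1$, and of the Shilov boundary for $\nu=d/r$. Between these two values it is in general not even subnormal \cite{AZ}. Our main result has two parts.
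\begin{itemize}
\item Among the $H_\nu$ with $\nu\ge d/r$, the question has a positive answer for all complexes, of arbitrary rank, {\bf if and only if} $\nu\ge p-1$.
\item For complexes of {\bf finite rank} the answer is positive whenever $\nu>d/r$ and $\nu\ge p-1-\frac a2$.
\end{itemize}
In view of \cite{T}, it is unexpected that operator-valued data behave well on the Hardy space $H_{p-1}$. The proof uses $r\ge2$ in an essential way. For $r=2$ the second statement covers every $\nu>d/r$. On the Lie ball, for instance, it extends the corona theorem from $\nu>d-1$ to $\nu>d/2$.

We do not settle the finite rank problem completely. It remains open for the Hardy space of the Shilov boundary and, when $r\ge3$, for $d/r<\nu<p-1-\frac a2$. No novelty is claimed for $\nu>p-1$.

The proof rests on a fibration of $D$ over a symmetric domain $D'$ of rank $r-1$. The fibres are the isometric balls of Mok \cite{M}; see also \cite{UWZ}. Their Hilbert spaces form a flat bundle over $D'$. This is a form of the Fourier--Jacobi decomposition under the Weil representation, cf.\ \cite{S,BG}. Restrictions of bounded functions from $D$ to a fibre turn out to be more regular than general bounded functions on the ball. We convert this gain into estimates for the Koszul scheme of \cite{H}, using the kernels of \cite{BA,Ch}.

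\section{Hilbert modules and their localizations}

A {\bf differential} on a Hilbert space $C$ is an operator $\delta\in\LL(C)$ with $\delta^2=0$. A complex is regarded as a differential on the direct sum of its terms. We call $\delta$ {\bf exact with constant} $A$ if every $x\in\ker\delta$ equals $\delta y$ for some $y$ with $\|y\|\le A\|x\|$.

\begin{lemma}\label{hodge}
A differential $\delta$ is exact with constant $A$ if and only if $\Box:=\delta\delta^*+\delta^*\delta\ge A^{-2}$. In this case $G:=\delta^*\Box^{-1}$ satisfies $\delta G+G\delta=1$ and $\|G\|\le A$.
\end{lemma}
\begin{proof}
If $\delta$ is exact, then $C=\ker\delta\oplus\ker\delta^*$. The operator $\delta^*$ is bounded below by $1/A$ on the first summand, and $\delta$ on the second. Conversely, $\Box$ commutes with $\delta$ and $\delta^*$. This gives $\delta G+G\delta=1$ and $G^*G\le\Box^{-1}$.
\end{proof}

A {\bf holomorphic differential} on $D$ is a bounded holomorphic map $\delta:D\to\LL(C)$ with $\delta(z)^2=0$. If it is a multiplier of $H\otimes C$, then $M_\delta$ is a differential, and its localization at $\zeta$ is $\delta(\zeta)$. We say that $\delta$ is {\bf uniformly exact} if all $\delta(\zeta)$ are exact with a common constant, and of {\bf finite rank} if $\dim C<\infty$.

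The basic example is the {\bf Koszul differential} $\delta=\sum_if_i\,\iota_i$ on the exterior algebra of $\Cl^m$, where $\iota_i$ are the interior products. For scalar functions $f_i$ we have $\Box=\sum|f_i|^2$, so uniform exactness is the corona condition. The same construction applies to commuting operator-valued functions.

We use two elementary facts on reproducing kernels. A sesqui-holomorphic kernel is determined by its values on the diagonal. Secondly, $\|M_\delta\|\le1$ means that $(1-\delta(z)\delta(\zeta)^*)\KL(z,\zeta)$ is positive definite. Hence multiplier norms do not increase under restriction to a subset, under multiplication of $\KL$ by a positive definite kernel, or under pointwise limits.

\section{Bounded symmetric domains and Jordan triples}

We realize $D$ as the spectral unit ball of an irreducible hermitian Jordan triple $E$, as in \cite{L,U}. Tripotents satisfy $\{cc^*c\}=2c$. The inner product $(z|\zeta)$ is linear in $z$, and minimal tripotents have length one. In terms of the multiplicities $a,b$,
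$$\frac dr=1+\frac a2(r-1)+b,\qquad p=2+a(r-1)+b.$$
Let $\Delta$ be the sesqui-polynomial with $\Delta(z,z)=\prod_j(1-z_j^2)$, where $z_j$ are the singular values of $z$. For $E=\Cl^{r\times s}$ we have $a=2$, $d/r=s$, $p=r+s$ and $\Delta(z,\zeta)=\det(1-z\zeta^*)$.

For $\nu>\frac a2(r-1)$ the function $\Delta^{-\nu}$ is the reproducing kernel of a Hilbert space $H_\nu=H_\nu(D)$ containing the polynomials \cite{FK}. Polynomials are multipliers of $H_\nu$ \cite{AZ}. The space $H_p$ is the Bergman space, and $H_{d/r}$ is the Hardy space of the Shilov boundary. More generally, for $1\le\ell\le r$ the parameter
$$\nu=\frac dr+(r-\ell)\frac a2$$
gives the Hardy space of the $\ell$-th boundary orbit \cite{AU}. The values $\ell=1,2$ give $\nu=p-1$ and $\nu=p-1-\frac a2$.

For the unit ball $B\subset\Cl^n$ all $\nu>0$ occur. A multiplier of $H_\sigma(B)$ is therefore a multiplier of $H_\nu(B)$ for every $\nu>\sigma$, with no larger norm. Its norm is unchanged by automorphisms of $B$.

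\section{Fibration by balls}

Let $r\ge2$ and fix a minimal tripotent $c$, with Peirce decomposition $E=\Cl c\oplus V\oplus W$. The domain $D'=D\cap W$ is irreducible of rank $r'=r-1$, and
$$\frac{d'}{r'}=\frac dr-\frac a2,\qquad p'=p-a,\qquad n:=1+\dim V=p-1.$$
For $w\in D'$ put $\varphi_wv:=\{cv^*w\}$. This is linear in $w$ and anti-linear in $v\in V$, and $(\varphi_wv|y)=(\varphi_wy|v)$. As a real symmetric operator, $\varphi_w$ has the eigenvalues $\pm w_j$, each with multiplicity $a$, and otherwise $0$. Hence
$$\det\nolimits_\Rl(1+\varphi_w)=\Delta(w,w)^a,$$
and $q_w(v):=\re(v|(1+\varphi_w)^{-1}v)$ is positive definite. By \cite[\S10]{L}, the {\bf partial Cayley transform}
$$uc+z_1+z_0\mapsto(t,v,w)=\Big(\frac{1+u}{1-u},\ \frac{\sqrt2\,z_1}{1-u},\ z_0+\frac{\{z_1c^*z_1\}}{2(1-u)}\Big)$$
maps $D$ biholomorphically onto
$$\DL=\{(t,v,w)\in\Cl\times V\times D':\ \Lambda:=2\re t-q_w(v)>0\}.$$
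In the matrix case, $w=z_0+y(1-u)^{-1}x$ for $z=\left(\begin{smallmatrix}u&x\\y&z_0\end{smallmatrix}\right)$.

For $y\in V$, $s\in\Rl$ and $M>0$, the maps
\begin{align*}
n_{y,s}(t,v,w)&=\big(t+(v|y)+\tfrac12(y+\varphi_wy|y)+is,\ v+y+\varphi_wy,\ w\big),\\
d_M(t,v,w)&=(t/M,\ v/\sqrt M,\ w)
\end{align*}
are automorphisms of $\DL$. They satisfy $n_{y,s}^{-1}=n_{-y,-s}$, $\Lambda\circ n_{y,s}=\Lambda$ and $\Lambda\circ d_M=\Lambda/M$. Together they act transitively on each fibre $F_w$ of the projection $\DL\to D'$.

\begin{lemma}\label{delta}
We have $\Delta(z,z)=\frac12|1-u|^2\,\Delta(w,w)\,\Lambda(t,v,w)$.
\end{lemma}
\begin{proof}
The Cayley transform has Jacobian $\mathrm{const}\,(1-u)^{-p}$. So $(\Delta(z,z)/|1-u|^2)^{-p}$ is a constant multiple of the Bergman kernel of $\DL$ on the diagonal. Since $n_{y,s}$ and $d_M$ have Jacobians $1$ and $M^{-p/2}$, the function $\Delta(z,z)/|1-u|^2$ transforms under them as $\Lambda$ does. It remains to compare both sides at $(1,0,w)$, the image of $z=w$, where they agree.
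\end{proof}

After multiplication by a zero-free holomorphic function, we may thus regard $H_\nu$ as the space on $\DL$ whose kernel has diagonal $(\Delta(w,w)\Lambda)^{-\nu}$. Let $H_\nu(F_w)$ be the space on $F_w$ whose kernel has diagonal $\Lambda^{-\nu}$. Up to a constant factor in the norm, it is the restriction of $H_\nu$ to $F_w$.

The form $q_w$ is a positive hermitian form plus the real part of a holomorphic quadratic form. Absorbing the latter into $t$, we see that $F_w$ is a Siegel realization of the ball $B\subset\Cl^n$. This identifies $H_\nu(F_w)$ with $H_\nu(B)$, compatibly with multipliers.

\begin{theorem}\label{flat}
Let $\nu>\frac a2(r-1)$. There are a Hilbert space $\KL$ and multiples of unitaries $U_w:\KL\to H_\nu(F_w)$ such that
$$(Uh)|_{F_w}=U_wh(w)$$
defines a unitary $U:H_{\nu-a/2}(D')\otimes\KL\to H_\nu$. If $\delta$ is a multiplier of $H_\nu\otimes C$, then
$$\tilde\delta(w):=U_w^{-1}M_{\delta|F_w}U_w\in\LL(\KL\otimes C)$$
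is bounded and holomorphic on $D'$, and $U^{-1}M_\delta U=M_{\tilde\delta}$.
\end{theorem}
\begin{proof}
Let $\FL$ be the Fock space of anti-holomorphic functions in $L^2(V,\pi^{1-n}e^{-|y|^2}dy)$. The Gaussians
$$\psi_{v,w}(y)=\exp\big((v|y)-\tfrac12(\varphi_wy|y)\big)$$
depend holomorphically on $(v,w)$. Evaluating the Gaussian integral gives
$$\|\psi_{v,w}\|^2=\Delta(w,w)^{-a/2}e^{q_w(v)}.$$
The Weyl operator $f(y)\mapsto e^{(x|y)-|x|^2/2}f(y-x)$ sends $\psi_{0,w}$ to a multiple of $\psi_{x+\varphi_wx,w}$. The Weyl operators act irreducibly, so for fixed $w$ the $\psi_{v,w}$ are total in $\FL$.

For $z=(t,v,w)\in\DL$ define
$$\Psi_z(\xi):=e^{-\xi t}\psi_{\sqrt\xi v,w}\quad\text{in}\quad L^2\big(\Rl_+,\xi^{\nu-1}d\xi/\Gamma(\nu);\FL\big),$$
and let $\KL$ be the dual of this space. Then $\Psi$ is holomorphic and
\begin{equation}\label{psi}
\|\Psi_z\|^2=\Delta(w,w)^{-a/2}\Lambda(z)^{-\nu}.
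\end{equation}
Suppose $k\in\KL$ annihilates $\Psi_z$ for all $z\in F_w$. By uniqueness of the Laplace transform in $t$, for each $v$ the functional $k(\xi)$ annihilates $\psi_{\sqrt\xi v,w}$ for almost all $\xi$. Letting $v$ run through a countable dense set, we get $k=0$.

Thus $(U_wk)(z):=\langle k,\Psi_z\rangle$ is injective. By \eqref{psi} it is a multiple of a unitary onto $H_\nu(F_w)$. Consequently $U$ is injective too. Evaluation of $Uh$ at $z$ is a functional of squared norm
$$\Delta(w,w)^{a/2-\nu}\|\Psi_z\|^2=(\Delta(w,w)\Lambda(z))^{-\nu},$$
so $U$ is unitary onto $H_\nu$.

Restriction to $F_w$ shows that $(U^{-1}M_\delta Uh)(w)=\tilde\delta(w)h(w)$ and $\|\tilde\delta(w)\|\le\|M_\delta\|$. Taking $h$ constant, we see that $\tilde\delta$ is holomorphic.
\end{proof}

\begin{proposition}\label{mult}
Let $\delta:D\to\LL(C)$ be holomorphic with $\|\delta(z)\|\le1$.
\begin{enumerate}
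\item[(i)] If $r\ge2$, each $\delta|_{F_w}$ is a contractive multiplier of $H_{d/r}(B)\otimes C$.
\item[(ii)] In any rank, $\delta$ is a contractive multiplier of $H_\nu\otimes C$ for all $\nu\ge d/r$.
\end{enumerate}
\end{proposition}
\begin{proof}
On the Hardy space $H_{d/r}$ the multiplier norm is the supremum norm. This gives (i) by restriction, and (ii) for $r=1$.

For $r\ge2$ we use induction. Passing to Fej\'er means of the homogeneous expansion, we may assume that $\delta$ is a polynomial. Then Theorem \ref{flat} applies, and $\|\tilde\delta(w)\|\le1$ by (i). Since $\nu-\frac a2\ge d'/r'$, the induction hypothesis yields $\|M_{\tilde\delta}\|\le1$.
\end{proof}

For $r\ge2$ the parameter $d/r$ in (i) is strictly smaller than the Hardy parameter $n$ of the fibre. This is the gain of regularity mentioned in the Introduction.

\section{Differentials on the unit ball}

In this section $z,x,\zeta$ are points of $B\subset\Cl^n$. Put
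$$\rho_z=1-|z|^2,\qquad[z,x]=|1-(z|x)|,\qquad\kappa(z,x)=\frac{\rho_x}{[z,x]},\qquad1-\vartheta(z,x)^2=\frac{\rho_z\rho_x}{[z,x]^2}.$$
Thus $\vartheta$ is the pseudo-hyperbolic distance. We have $2[z,x]\ge\rho_z+\rho_x$, and $[z,x]^{1/2}$ satisfies the triangle inequality. A positive function is {\bf regular} if its values at $z$ and $x$ are comparable whenever $\vartheta(z,x)\le\frac12$.

Forms and covariant derivatives $\nabla$ are measured in the invariant metric
$$|v|_z^2=\frac{|v|^2}{\rho_z}+\frac{|(v|z)|^2}{\rho_z^2},$$
whose volume is $d\lambda=\rho^{-n-1}dV$. We write $L^2(\omega)$ for the $C$-valued $(0,q)$-forms with $\int|u|^2\omega\,d\lambda<\infty$. Let $R$ be the radial derivative and $\Theta$ the Lie derivative along the rotations $z\mapsto e^{i\theta}z$. Thus $\Theta=iR$ on holomorphic functions.

Throughout, $N$ is a large number, fixed according to the other parameters. Implied constants depend only on $n$, on these parameters, and on the constant of exactness. In Proposition \ref{finite} they also depend on $\dim C$.

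An integral operator with respect to $d\lambda$ has {\bf order} $N$ if its kernel acts trivially on $C$ and has norm $\lesssim\kappa^N\vartheta^{1-2n}$.

Homogeneous expansion gives, for $\nu>0$ and $\nu+2k>n$,
\begin{equation}\label{norm}
\|h\|_\nu^2\approx\sum_{j=0}^k\int|R^jh|^2\rho^{\nu+2k}d\lambda .
\end{equation}
It also gives $\int|\nabla h|^2\rho^\nu d\lambda\lesssim\|h\|_\nu^2$ for $\nu>n-1$. Put $R_k=(R+N)\cdots(R+N+k-1)$. The reproducing formula of $H_{N+k}(B)$ can be written as
\begin{equation}\label{repr}
h=T(\rho^kR_kh),
\end{equation}
where $T$ has order $N$, with kernel $\mathrm{const}\,\rho_x^N(1-(z|x))^{-N}$.

From \cite[1.4.10]{R} we take two estimates, valid for $M>n$, $\psi\ge0$ and $0<\eta<N-n$:
\begin{equation}\label{shell}
\int\Big(\frac{\rho_z}{[z,x]}\Big)^M\psi(\rho_z)\,d\lambda(z)\lesssim\int_0^1\psi(s)\frac{ds}s,\qquad
\int\kappa(z,x)^N\rho_x^{-\eta}d\lambda(x)\lesssim\rho_z^{-\eta}.
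\end{equation}

\begin{lemma}\label{kopp}
There are operators $K$ and $P$ of order $N$, commuting with rotations, with the following properties. The operator $P$ takes holomorphic values, and
$$u=\db Ku+K\db u\quad(\deg u\ge1),\qquad u=Pu+K\db u\quad(\deg u=0)$$
whenever $u$ and $\db u$ are integrable for $\rho^Nd\lambda$. On forms of degree $\ge2$, the operator $\rho^{-1/2}K\rho^{1/2}$ also has order $N$.
\end{lemma}
\begin{proof}
Let $s$ be the $(1,0)$-form at $x$ that is metrically dual to $x-z$; up to a factor this is the section of \cite{Ch}. Let $Q=\sum\overline x_idx_i/\rho_x$. For compactly supported $u$ the identities are the weighted Koppelman formula of \cite{BA}. Its kernels are
$$\sum_{j=0}^{n-1}c_j\Big(\frac{\rho_x}{1-(z|x)}\Big)^{N+j}\frac{s\wedge(\db s)^{n-1-j}\wedge(\db Q)^j}{|x-z|_x^{2(n-j)}},\qquad c_n\Big(\frac{\rho_x}{1-(z|x)}\Big)^{N+n}(\db Q)^n,$$
where $\db$ acts on both variables.

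Put $\tau=1/\kappa(z,x)\ge\frac12$. Then $|s|=|x-z|_x=\tau\vartheta$, and $|\db Q|$ is constant. The Christoffel symbols are $(v,v')\mapsto((v|x)v'+(v'|x)v)/\rho_x$. They are bounded in the invariant metric, so $|\db_xs|\lesssim\tau$.

If $|v|_z\le1$, then $|v|^2\le\rho_z$ and $|(v|z)|\le\rho_z$. With $|z-x|^2\le2[z,x]$ this gives $|v|_x^2\lesssim\rho_z[z,x]/\rho_x^2$. Hence
$$|\db_zs|\lesssim\tau\min\big(1,(\rho_z/\rho_x)^{1/2}\big).$$
Each term of the first kernel is therefore $\lesssim\tau^{-N-n}\vartheta^{1-2n}$. If the output has positive degree, the term contains a factor $\db_zs$, which gives the last assertion. Finally, the support condition is removed by cut-off functions with uniformly bounded gradient.
\end{proof}

A bounded operator-valued tensor field $b$ will be called {\bf $\sigma$-thin} if
$$\int|b(z)\phi|^2\big(1-\vartheta(z,x)^2\big)^\sigma d\lambda(z)\lesssim|\phi|^2\qquad(x\in B,\ \phi\in C).$$

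\begin{lemma}\label{weights}
Let $T$ have order $N$.
\begin{enumerate}
\item[(i)] For $M>n$ and $\varepsilon>0$ put $\omega_\zeta(z)=\rho_z^{M+\varepsilon}[z,\zeta]^{-M}$. Then $T$ is bounded on $L^2(\omega_\zeta)$, uniformly in $\zeta$. In particular, $T$ is bounded on $L^2(\rho^\nu)$ for $\nu>n$.
\item[(ii)] If $b$ is $\sigma$-thin and $\nu>\sigma>0$, then $bT$ is bounded on $L^2(\rho^\nu)$. If also $\nu>n-2$, then $\|bh\|_{L^2(\rho^\nu)}\lesssim\|h\|_\nu$ for holomorphic $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
The part of the kernel with $\vartheta\le\frac12$ is bounded for every regular weight, by Schur's test. So assume that the kernel is $\lesssim\kappa^N$. The Cauchy--Schwarz inequality and \eqref{shell} give
\begin{equation}\label{schur}
\int|b\,Tv|^2\omega\,d\lambda\lesssim\iint|b(z)v(x)|^2\kappa(z,x)^N\Big(\frac{\rho_x}{\rho_z}\Big)^\eta\omega(z)\,d\lambda(z)\,d\lambda(x).
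\end{equation}

For (i) take $b=1$ and $\eta=\varepsilon/2$. The triangle inequality yields
$$[z,x]^{-N}[z,\zeta]^{-M}\lesssim[x,\zeta]^{-M}\big([z,x]^{-M}+[z,\zeta]^{-M}\big)(\rho_z+\rho_x)^{M-N}.$$
By \eqref{shell}, the integral over $z$ in \eqref{schur} is at most a constant times
$$|v(x)|^2\rho_x^{N+\eta}[x,\zeta]^{-M}\int_0^1s^\eta(s+\rho_x)^{M-N}\frac{ds}s\lesssim|v(x)|^2\omega_\zeta(x).$$

For (ii) take $\omega=\rho^\nu$ and $\eta=\nu-\sigma$. Then
$$\kappa^N(\rho_x/\rho_z)^\eta\rho_z^\nu\lesssim(1-\vartheta^2)^\sigma\rho_x^\nu,$$
and thinness applies with $\phi=v(x)$. The last claim follows from \eqref{norm} and \eqref{repr} with $k=1$.
\end{proof}

Now let $\delta$ be a uniformly exact holomorphic differential on $B$ with $\|\delta(z)\|\le1$. Form $G(z)$ as in Lemma \ref{hodge}. By Cauchy's estimates and invariance of the metric, all covariant derivatives of $\delta$ and $G$ are bounded.

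Given a holomorphic $h$ with $\delta h=0$, define
\begin{equation}\label{scheme}
u_q=G(\db G)^qh,\qquad v_n=u_n,\qquad v_q=u_q-\delta Kv_{q+1}\quad(0\le q<n).
\end{equation}
Here $u_{q+1}=G\db u_q$, and induction shows that $\delta u_0=h$ and $\delta u_{q+1}=\db u_q$. If $v_{q+1}$ is $\db$-closed, then $\db v_q=\delta(u_{q+1}-v_{q+1})=0$. Thus {\bf $v_0$ is holomorphic and $\delta v_0=h$}, provided the forms satisfy the integrability condition of Lemma \ref{kopp}. This is the case if $h\in L^2(\rho^\nu)$ for some $\nu>n$. Indeed, Lemma \ref{weights}(i) then bounds all $v_q$ in $L^2(\rho^\nu)$, and we obtain

\begin{proposition}\label{bergman}
For $\nu>n$, the differential $M_\delta$ is exact on $H_\nu(B)\otimes C$.
\end{proposition}

The next two propositions estimate the same solution $v_0$ in stronger norms. For the last map of a Koszul complex, the first of them is contained in \cite{CSW}. We need exactness at every place of the complex.

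\begin{proposition}\label{finite}
Let $\dim C<\infty$ and $0<\sigma<\nu$. If $\delta$ is a contractive multiplier of $H_\sigma(B)\otimes C$, then $M_\delta$ is exact on $H_\nu(B)\otimes C$.
\end{proposition}
\begin{proof}
Choose $k\ge1$ with $M:=\sigma+2k>n$, and put $\varepsilon=\nu-\sigma$. Define
$$\Phi=1+\sum_{l=1}^k\|R^l\delta\|^{2k/l},\qquad d\mu=\Phi\,\rho^Md\lambda .$$

We first show that, for $0<\ell\le2$,
\begin{equation}\label{box}
\mu\{z:[z,x]\le\ell\}\lesssim\ell^\sigma .
\end{equation}
The function $e(z)=(1+(1-(z|x))/\ell)^{-M}$ satisfies $|e|\le1$ and $\|e\|_\sigma^2\lesssim\ell^\sigma$. Put $F=e\delta$. On the circle we have the Gagliardo--Nirenberg inequality \cite{N}
$$\int|f^{(j)}|^{2k/j}\lesssim\|f\|_\infty^{2k/j-2}\int|f^{(k)}|^2\qquad(1\le j\le k).$$
Apply it to the entries of $F$ on each circle $e^{i\theta}z$. With \eqref{norm} we get
$$\int\|R^jF\|^{2k/j}\rho^Md\lambda\lesssim\int\|R^kF\|^2\rho^Md\lambda\lesssim\ell^\sigma .$$
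On the set in \eqref{box} we have $|R^j(1/e)|\lesssim\ell^{-j}$. The Leibniz rule for $\delta=F/e$ and Young's inequality give there
$$\Phi\lesssim\ell^{-2k}+\sum_{j=1}^k\|R^jF\|^{2k/j}.$$
The set has $\rho^Md\lambda$-measure $\lesssim\ell^M$, so \eqref{box} follows.

Next we construct a majorant for the derivatives of $\delta$, in the manner of an $A_1$-weight. Put
$$\omega(x)=\int\omega_z(x)\,d\mu(z)=\rho_x^\varepsilon\int\kappa(z,x)^Md\mu(z),\qquad m=\big(\omega/\rho^{\nu+2k}\big)^{1/2k}.$$
Both functions are regular. Summing \eqref{box} over dyadic $\ell$ gives $\omega\lesssim\rho^\nu$. Since $\Phi$ is plurisubharmonic, the part of the integral with $\vartheta(z,x)\le\frac12$ gives $\omega\gtrsim\Phi\rho^{\nu+2k}$. Therefore
\begin{equation}\label{maj}
1\lesssim m\lesssim1/\rho,\qquad\|R^l\delta\|\lesssim m^l\quad(0\le l\le k).
\end{equation}
By Lemma \ref{weights}(i), operators of order $N$ are bounded on $L^2(\omega)$ and on $L^2(\rho^{\nu+2k})$. By interpolation with change of measure, they are bounded on $L^2(m^{2i}\rho^{\nu+2k})$ for $0\le i\le k$.

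Consider the norm on forms
$$\|u\|_m^2=\sum_{j=0}^k\int|\Theta^ju|^2\,m^{2(k-j)}\rho^{\nu+2k}d\lambda .$$
As $K$ commutes with $\Theta$, it is bounded for this norm. So is multiplication by any $b$ with $|\Theta^lb|\lesssim m^l$ for $0\le l\le k$.

By \eqref{maj}, $\delta$ and $\delta^*$ satisfy this condition. So does $\db\delta^*$, by Cauchy's estimate for $R^l\delta$ and regularity of $m$. The condition is stable under sums, products and bounded inverses. It therefore holds for $G$ and $\db G$. Now \eqref{scheme} gives $\|v_0\|_m\lesssim\|h\|_m$.

It remains to see that $\|h\|_m\approx\|h\|_\nu$ for holomorphic $h$. The lower bound is clear from \eqref{norm}. For the upper bound, apply \eqref{repr} to $R^jh$ and use $\rho m\lesssim1$:
$$\int|R^jh|^2m^{2(k-j)}\rho^{\nu+2k}d\lambda\lesssim\int|R_{k-j}R^jh|^2(\rho m)^{2(k-j)}\rho^{\nu+2k}d\lambda\lesssim\|h\|_\nu^2.\qedhere$$
\end{proof}

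In infinite rank no scalar majorant is available. We work instead with one vector at a time. Let $\delta^{\mathrm t}$ be the transpose of $\delta$ with respect to a conjugation of $C$.

\begin{proposition}\label{hardy}
Let $C$ be arbitrary and $0<\sigma<n$. If $\delta$ and $\delta^{\mathrm t}$ are contractive multipliers of $H_\sigma(B)\otimes C$, then $M_\delta$ is exact on the Hardy space $H_n(B)\otimes C$.
\end{proposition}
\begin{proof}
We may assume $\sigma>n-1$. The hypotheses are invariant under automorphisms of $B$. Hence thinness of the fields below need only be checked at $x=0$.

Since $\|\delta\phi\|_\sigma\le|\phi|$, the field $\nabla\delta$ is $\sigma$-thin. Using $\delta^{\mathrm t}$, so is $\nabla\delta^*$. We claim that $\nabla G$ and $\nabla^2G$ are thin with some exponent $<n$.

Fix $\sigma_1\in(\sigma,n)$. For smooth $u:B\to C$ with $u$ and $\nabla u$ bounded, put
$$\|u\|'=\sup|u|+\|\nabla u\|_{L^2(\rho^{\sigma_1})}.$$
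We have $|\Theta u|\lesssim|\nabla u|/\rho$, and $P$ commutes with $\Theta$. So \eqref{norm} and Lemma \ref{weights}(i) give $\|Pu\|_{\sigma_1}\lesssim\|u\|'$. Writing $u=Pu+K\db u$, we deduce from Lemma \ref{weights}(ii) that
$$\|(\nabla\delta)u\|_{L^2(\rho^{\sigma_1})}+\|(\nabla\delta^*)u\|_{L^2(\rho^{\sigma_1})}\lesssim\|u\|'.$$
Thus multiplication by $\delta$ and by $\delta^*$ is bounded for $\|\cdot\|'$.

Since $A^{-2}\le\Box\le1$, we can expand $G=\sum_{j\ge0}b_j$ with $b_j=\delta^*(1-\Box)^j$. There are constants $c_1$ and $\tau<1$ such that, for $|\phi|=1$,
$$\int|\nabla b_j\phi|^2\rho^{\sigma_1}d\lambda\le c_1^{j+1},\qquad|\nabla b_j\phi|\lesssim\tau^j.$$
Choose $\theta\in(0,1)$ with $c_1^\theta\tau^{2(1-\theta)}<1$. Then choose $\eta>0$ so small that
$$\sigma_2:=\theta\sigma_1+(1-\theta)(n+\eta)<n.$$
As $\rho^{n+\eta}$ is integrable, H\"older's inequality shows that the norms $\|\nabla b_j\phi\|_{L^2(\rho^{\sigma_2})}$ decay geometrically. Hence $\nabla G$ is $\sigma_2$-thin.

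Let $\frac12(n+\sigma_2)<\sigma_3<n$. All covariant derivatives of $G$ are bounded, and so is $\nabla\log\rho$. Integrating by parts, with cut-offs as before, we obtain
$$\int|\nabla^2G\phi|^2\rho^{\sigma_3}d\lambda\lesssim\int|\nabla G\phi|\,\rho^{\sigma_3}d\lambda\le\Big(\int|\nabla G\phi|^2\rho^{\sigma_2}d\lambda\int\rho^{2\sigma_3-\sigma_2}d\lambda\Big)^{1/2}\lesssim1.$$
This proves the claim.

Now let $h\in H_n(B)\otimes C$ be a cycle of norm one. By Lemma \ref{weights}(ii), the function
$$g=|(\nabla G)h|+|(\nabla^2G)h|+\rho|Rh|$$
has norm $\lesssim1$ in $L^2(\rho^n)$. The rotation field and its covariant derivative have size $\lesssim1/\rho$. Therefore
$$|u_q|\lesssim g\quad(q\ge1),\qquad\rho|\Theta u_q|\lesssim g\quad(q\ge0).$$
By the last part of Lemma \ref{kopp}, $K$ is bounded on $L^2(\rho^n)$ in degrees $\ge2$. Hence the $v_q$ with $q\ge1$ are bounded in $L^2(\rho^n)$. In the identity
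$$\Theta v_q=\Theta u_q-(\Theta\delta)Kv_{q+1}-\delta K\Theta v_{q+1},$$
the middle term is bounded in $L^2(\rho^{n+2})$, because $\rho\,\Theta\delta$ is $\sigma$-thin. Descending induction now bounds every $\Theta v_q$ in $L^2(\rho^{n+2})$. The same bound holds for $v_0$, by the proof of Proposition \ref{bergman}. So \eqref{norm} gives $\|v_0\|_n\lesssim1$.
\end{proof}

\section{The Main Theorem}

By Proposition \ref{mult}, every holomorphic differential on $D$ acts on $H_\nu\otimes C$ when $\nu\ge d/r$.

\begin{theorem}\label{main}
Let $D$ be an irreducible bounded symmetric domain of rank $r\ge2$, and let $\nu\ge d/r$.
\begin{enumerate}
\item[(A)] $M_\delta$ is exact on $H_\nu\otimes C$ for every uniformly exact holomorphic differential $\delta$ if and only if $\nu\ge p-1$.
\item[(B)] If $\nu>d/r$ and $\nu\ge p-1-\frac a2$, then $M_\delta$ is exact on $H_\nu\otimes C$ for every uniformly exact holomorphic differential of finite rank.
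\end{enumerate}
The constant of exactness of $M_\delta$ depends only on $D$, $\nu$, $\sup\|\delta\|$ and the constant of $\delta$, and in {\rm(B)} on $\dim C$.
\end{theorem}

\begin{corollary}\label{corona}
Let $\nu$ be as in {\rm(B)}; for $r=2$ this means any $\nu>d/r$. For $f=(f_1,\ldots,f_m)$ with $f_i\in H^\infty(D)$, the Taylor spectrum of $M_f$ on $H_\nu$ is $\overline{f(D)}$. Moreover,
$$f_1H_\nu+\cdots+f_mH_\nu=H_\nu\quad\Longleftrightarrow\quad\inf_D\sum_i|f_i|^2>0.$$
\end{corollary}
\begin{proof}
Apply (B) to the Koszul differential of $f-\lambda$ for $\lambda\notin\overline{f(D)}$. Conversely, the kernel function at $\zeta$ is a joint eigenvector of $M_f^*$ with eigenvalue $\overline{f(\zeta)}$. So the last map in the Koszul complex of $M_f-\lambda$ is not onto for $\lambda\in\overline{f(D)}$.
\end{proof}

In particular, the corona theorem holds in the Hardy space of the topological boundary in every rank $r\ge2$. For $r\ge3$ it also holds in the Hardy space of the second boundary orbit.

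We prove Theorem \ref{main} in four steps. In the first three we normalize $\sup\|\delta\|\le1$. Note that $\tilde\delta$ in Theorem \ref{flat} is a holomorphic differential on $D'$. Its value at $w$ is unitarily equivalent to multiplication by $\delta|_{F_w}$ on $H_\nu(B)\otimes C$, where $n=p-1$.

\medskip
{\bf Step 1} treats $\nu>p-1$ in any rank $r\ge1$, by induction on $r$. The case $r=1$ is Proposition \ref{bergman}. For $r\ge2$, the same proposition shows that $\tilde\delta$ is uniformly exact. Since $\nu-\frac a2>p'-1$, the induction hypothesis shows that $M_{\tilde\delta}$, and hence $M_\delta$, is exact.

\medskip
{\bf Step 2} treats $\nu=p-1$ and $r\ge2$. Apply Proposition \ref{mult}(i) to $\delta$ and to $\delta^{\mathrm t}$. Since $d/r<n$, Proposition \ref{hardy} applies on every fibre, with the same constants. Thus $\tilde\delta$ is uniformly exact. We have $\nu-\frac a2=p'-1+\frac a2$, so Step 1 applies to $\tilde\delta$ on $D'$.

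\medskip
{\bf Step 3} proves (B). By Proposition \ref{mult}(i) and Proposition \ref{finite} with $\sigma=d/r$, the differential $\tilde\delta$ is uniformly exact. It has infinite rank, but $\nu-\frac a2\ge p'-1$. For $r=2$ this inequality is strict, because then $d/r=p-1-\frac a2$. Hence Step 1 or Step 2 applies to $\tilde\delta$ on $D'$.

\medskip
{\bf Step 4} gives a counterexample for $d/r\le\nu<n=p-1$. We construct a bounded holomorphic operator function $S$ on $\DL$ whose spectral radius, as a multiplier on the fibre $F_0$, is much larger than its pointwise norm near $F_0$.

The function $\phi=(1+t)^{-n}$ is bounded by $1$ on $\DL$. Identify $V$ with $\Cl^{n-1}$ and put $\Gamma=\Zl[i]^{n-1}\times\Zl$.

\begin{lemma}\label{lattice}
There is a constant $c_0$ such that $\sum_{(y,s)\in\Gamma}|\phi(n_{y,s}^{-1}z)|^2\le c_0$ for all $z=(t,v,w)\in\DL$ with spectral norm $\|w\|\le\frac12$.
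\end{lemma}
\begin{proof}
The first coordinate of $n_{y,s}^{-1}z$ has the form $\ell_y-is$, with $\ell_y$ independent of $s$. With $y_0=(1+\varphi_w)^{-1}v$,
$$2\re\ell_y=\Lambda(z)+q_w\big((1+\varphi_w)(y_0-y)\big)\ge\tfrac12|y-y_0|^2.$$
The sum over $s$ is therefore $\lesssim(1+|y-y_0|^2)^{1-2n}$. This is summable over $y$, uniformly in $y_0$.
\end{proof}

For $M\ge4$, let $g_1,\ldots,g_J$ be the automorphisms $d_M\circ n_{y,s}$ with $(y,s)\in\Gamma$, $|y|\le\sqrt M$ and $|s|\le M$. Then $J\ge c_2M^n$, where $c_2>0$ depends only on $n$.

For a word $\alpha=i_1\ldots i_k$ in the letters $1,\ldots,J$, put $g_\alpha=g_{i_1}\circ\cdots\circ g_{i_k}$. Let $C_0$ be the Hilbert space with orthonormal basis $e_\alpha$, indexed by all words. Define the ``branching shift''
$$S(z)e_\alpha=\sum_{i=1}^J\phi(g_{\alpha i}^{-1}z)\,e_{\alpha i}.$$
The vectors $S(z)e_\alpha$ are mutually orthogonal. Hence $S$ is holomorphic with $\|S(z)\|^2\le J$. All $g_\alpha$ preserve $w$, so Lemma \ref{lattice} gives
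\begin{equation}\label{small}
\|S(z)\|^2\le c_0\qquad\text{for }\|w\|\le\tfrac12 .
\end{equation}

The set $\Sigma=\{(t,v,0)\in F_0:|t|\le4,\ |v|\le2\}$ contains $o=(1,0,0)$. The formulas for $n_{y,s}$ and $d_M$ show that each $g_i$ maps $\Sigma$ into itself. On $\Sigma$ we have $|\phi|\ge5^{-n}$. The kernel function $h=(1+t)^{-\nu}\in H_\nu(F_0)$ satisfies $|h|\ge5^{-\nu}$ there.

For a word $\alpha$ of length $k$, the $e_\alpha$-component of $M_S^k(h\otimes e_\emptyset)$ is
$$h_\alpha=h\prod_{j=1}^k\phi\circ g_{i_1\ldots i_j}^{-1}.$$
At the point $g_\alpha o$ we have $\Lambda=2M^{-k}$ and $|h_\alpha|\ge5^{-\nu-nk}$. Since $\|h_\alpha\|^2\ge|h_\alpha(z)|^2\Lambda(z)^\nu$ for all $z\in F_0$, summing over $\alpha$ gives
$$\|M_S^k(h\otimes e_\emptyset)\|^2\ge5^{-2\nu}\big(c_2\,5^{-2n}M^{n-\nu}\big)^k.$$
As $\nu<n$, we can fix $M$ so large that $M_S$ has spectral radius $\ge2\sqrt{c_0}$ on $H_\nu(F_0)\otimes C_0$. Let $\lambda$ be a spectral value of maximal modulus. Since $\lambda$ lies on the boundary of the spectrum, $\lambda-M_S$ is not onto.

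Let $w_1,\ldots,w_{d'}$ be linear coordinates on $W$, and consider the commuting tuple
$$(w_1,\ldots,w_{d'},\ \lambda-S)$$
of bounded holomorphic functions on $\DL$. Where $\|w\|\ge\frac12$, the scalar entries provide a uniformly bounded contraction of its Koszul complex. Where $\|w\|\le\frac12$, the inverse of $\lambda-S(z)$ does so, by \eqref{small}. Thus the Koszul differential is uniformly exact.

Restriction to $F_0$ maps $H_\nu\otimes C_0$ onto $H_\nu(F_0)\otimes C_0$ and annihilates all multiples of the $w_i$. Consequently
$$\sum_iw_i(H_\nu\otimes C_0)+(\lambda-S)(H_\nu\otimes C_0)\ne H_\nu\otimes C_0,$$
and the Koszul complex over $H_\nu$ is not exact. This finishes the proof of Theorem \ref{main}.\qed

\end{document}
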